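\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\srk}{\operatorname{srk}}
\newcommand{\colsp}{\operatorname{colsp}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bV}{\bm{V}}

\title{\textbf{Duality and Length of MSRD Codes\\ from a Single Dimension Count}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Byrne, Gluesing-Luerssen and Ravagnani proved that if all blocks of a linear MSRD code have the same number of columns, then its dual is MSRD. For blocks of equal size, they also bounded the number of blocks. We derive both statements, at full strength, from one dimension count. The proof needs no shortening identity, no puncturing, no sphere volumes and no linearity over an extension field. We also show that duality fails in every ambient space whose column numbers differ. Finally, a one-paragraph argument gives a bound that implies three of their asymptotic bounds, including the Asymptotic Total-Distance Bound.
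\end{abstract}

\section{Introduction}

The sum-rank metric measures a tuple of matrices by adding the ranks of its members. It has the Hamming metric and the rank metric as extreme cases, and it arises in multi-shot network coding~\cite{NU}; see~\cite{GMS} for a survey. Codes that attain its Singleton Bound are called \emph{maximum sum-rank distance} (MSRD) codes. The best-known examples are the linearized Reed--Solomon codes~\cite{MP18}.

Byrne, Gluesing-Luerssen and Ravagnani~\cite{BGR} developed the theory of $\F_q$-linear codes with blocks of arbitrary sizes. We regard as their main theorem the pair of results on MSRD codes singled out in their abstract. If all blocks have the same number of columns, then the dual of an MSRD code is MSRD~\cite[Thm.~6.1]{BGR}. If the row numbers also agree and the distance is at least~$3$, then the number of blocks obeys an explicit bound~\cite[Thm.~6.12]{BGR}. The two results are proved there by separate methods: the first compares shortenings of a code and its dual, and the second packs spheres around a punctured code.

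For codes that are linear over an extension field, the duality statement is due to Mart\'inez-Pe\~nas~\cite{MP19}. For the same class, Astore and Zullo~\cite{AZ} recently recovered the bound on the number of blocks by projecting the associated linear sets. In the $\F_q$-linear setting, Camps Moreno et al.~\cite{CM} obtained duality again within their theory of optimal anticodes and generalized weights. Fan~\cite{Fan} showed that the non-existence criteria which~\cite{BGR} draws from the support distribution reduce to a single sphere-packing inequality.

\paragraph{Our Contribution.} We give one short proof of both halves of the main theorem. After fixing notation in Section~\ref{S-Prelim}, we attach in Section~\ref{S-MSRD} a subspace of the dual code to each support. For an MSRD code with $m$ columns and distance $d$, the supports of total dimension $d-1$, $d-2$ and $d-3$ yield subspaces of dimension $0$, $m$ and $2m$, respectively. The first value gives duality, and the three together give the bound. We then show that a common column number is necessary for duality in every ambient space, which~\cite{BGR} illustrates with one family of examples.

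Section~\ref{S-Asymp} is independent of Section~\ref{S-MSRD}. It treats the Asymptotic Total-Distance Bound, whose proof is the longest in~\cite{BGR}, and replaces that proof by a short one with a stronger conclusion.

All proofs are self-contained. The classical ideas behind them are credited in Subsection~\ref{sub:compar} and Remark~\ref{R-Plotkin}. The MacWilliams identities of~\cite{BGR} are neither used nor reproved. References to~\cite{BGR} follow the numbering of the arXiv version of October 2020.

\section{Codes, Rows and Supports}\label{S-Prelim}

Fix a prime power $q$ and positive integers $n_i\le m_i$ for $1\le i\le t$, ordered so that $m_1\ge\cdots\ge m_t$. Put
\[
 \Pi=\bigoplus_{i=1}^t\F_q^{n_i\times m_i},\qquad N=n_1+\cdots+n_t,\qquad
 \srk(X)=\sum_{i=1}^t\rk(X_i)\quad\text{for }X=(X_1,\ldots,X_t)\in\Pi.
\]
We number the rows of $X$ from $1$ to $N$, block after block, and write $w_r$ for the length of row~$r$. Note that $\srk(X)$ is at most the number of non-zero rows of $X$.

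\begin{definition}
A \textbf{code} is a non-empty subset $C\subseteq\Pi$. If $|C|\ge2$, its \textbf{distance} is the minimum of $\srk(X-Y)$ over distinct $X,Y\in C$. We write $C\le\Pi$ and call $C$ \textbf{linear} if it is an $\F_q$-subspace. Its \textbf{dual} $C^\perp$ is then its orthogonal space for the non-degenerate form $\langle X,Y\rangle=\sum_i\operatorname{tr}(X_iY_i^\top)$, which adds up the dot products of corresponding columns.
\end{definition}

\begin{proposition}[\textbf{Singleton Bound}]\label{P-Singl}
A code $C$ of distance $d$ satisfies $|C|\le q^{w_d+\cdots+w_N}$.
\end{proposition}

\begin{proof}
Two codewords that agree in rows $d,\ldots,N$ are at distance at most $d-1$, hence equal.
\end{proof}

If $d-1=n_1+\cdots+n_{j-1}+\delta$ with $0\le\delta<n_j$, the exponent is $\sum_{i\ge j}m_in_i-m_j\delta$, so this is~\cite[Thm.~3.2]{BGR}. If all $m_i$ equal $m$, the exponent is $m(N-d+1)$.

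\begin{definition}
A code is \textbf{MSRD} if it attains the Singleton Bound or has only one element.
\end{definition}

The \textbf{trivial} codes $\{0\}$ and $\Pi$ are MSRD and dual to each other. The only MSRD code of distance~$1$ is $\Pi$.

\begin{notation}
Let $\mL$ be the set of \textbf{supports}, that is, of tuples $\bU=(U_1,\ldots,U_t)$ of subspaces $U_i\le\F_q^{n_i}$. Sums and inclusions are taken componentwise, and $|\bU|=\sum_i\dim U_i$. We set
\[
 \Pi(\bU)=\{X\in\Pi\mid \colsp(X_i)\subseteq U_i\text{ for all }i\},
\]
where $\colsp$ denotes the column space.
\end{notation}

The columns of an element of $\Pi(\bU)$ can be chosen independently. Hence $\dim\Pi(\bU)=\sum_i m_i\dim U_i$ and $\Pi(\bU)+\Pi(\bV)=\Pi(\bU+\bV)$. Moreover, $\srk(X)\le|\bU|$ for all $X\in\Pi(\bU)$.

\section{Duality and Length of Linear MSRD Codes}\label{S-MSRD}

We state the results first and prove them in Subsection~\ref{sub:proofs}. Parts (a) and (c) of the following theorem are~\cite[Thms.~6.1 and~6.12]{BGR}. Part (b) is the form that the bound takes for arbitrary row numbers.

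\begin{theorem}[\textbf{Main Theorem}]\label{T-Main}
Let $m_1=\cdots=m_t=m$, and let $C\le\Pi$ be a non-trivial MSRD code of distance $d$.
\begin{enumerate}
\item[(a)] The dual $C^\perp$ is MSRD, and its distance is $N-d+2$.
\item[(b)] If $d\ge3$, then all integers $0\le u_i\le n_i$ with $u_1+\cdots+u_t=d-3$ satisfy
\[
 \sum_{i=1}^t\frac{q^{n_i-u_i}-1}{q-1}\le q^m+1.
\]
\item[(c)] Suppose that $d\ge3$ and $n_1=\cdots=n_t=n$. Write $d-3=\ell n+\delta$ with $0\le\delta<n$. Then
\[
 t\le\ell+\Big\lfloor\frac{q^n-q^{n-\delta}+(q-1)(q^m+1)}{q^n-1}\Big\rfloor
 \le\ell+1+\Big\lfloor\frac{q^m(q-1)}{q^n-1}\Big\rfloor.
\]
\end{enumerate}
\end{theorem}

The special cases listed in~\cite[Thm.~6.12]{BGR} are $\delta=0$, which means $n\mid(d-3)$, and $\ell=0$, which means $d\le n+2$. If $\ell=0$ and $n=m$, then (c) gives
\[
 t\le\frac{q^{n+1}-1}{q^n-1}=q+\frac{q-1}{q^n-1}.
\]
In that case $t\le q+1$, and $t\le q$ if $n\ge2$.

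The hypothesis on the column numbers cannot be relaxed in any ambient space.

\begin{proposition}\label{P-Conv}
If $m_1>m_t$, then $\Pi$ contains a linear MSRD code whose dual is not MSRD.
\end{proposition}

\subsection{Proofs}\label{sub:proofs}

\begin{proof}[Proof of Theorem~\ref{T-Main}]
For $\bU\in\mL$ define
\[
 S(\bU)=\big(C+\Pi(\bU)\big)^\perp .
\]
If $|\bU|\le d-1$, then $\Pi(\bU)$ contains no non-zero codeword, so the sum is direct. Its summands have dimensions $m(N-d+1)$ and $m|\bU|$, while $\dim\Pi=mN$. Therefore
\begin{equation}\label{e-Key}
 \dim S(\bU)=m\,(d-1-|\bU|)\qquad\text{whenever }|\bU|\le d-1.
\end{equation}

(a) Let $Y\in C^\perp$ with $\srk(Y)\le N-d+1$. The spaces $\colsp(Y_i)^\perp\le\F_q^{n_i}$ have total dimension at least $d-1$, so they contain subspaces $U_i$ with $|\bU|=d-1$. Then $Y\in S(\bU)$, and $Y=0$ by~\eqref{e-Key}. Thus $C^\perp$ has distance at least $N-d+2$. Its dimension $m(d-1)>0$ is the Singleton Bound for distance $N-d+2$, and it exceeds that bound for any larger distance. This proves (a).

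(b) Fix $\bU$ with $\dim U_i=u_i$, and consider the supports $\bV$ obtained by enlarging one $U_i$ by one dimension. Their number is the sum in (b). By~\eqref{e-Key}, each $S(\bV)$ is an $m$-dimensional subspace of the $2m$-dimensional space $S(\bU)$. Two distinct such supports satisfy $|\bV+\bV'|=d-1$, so
\[
 S(\bV)\cap S(\bV')=S(\bV+\bV')=\{0\}.
\]
Counting non-zero vectors, there are at most $(q^{2m}-1)/(q^m-1)=q^m+1$ of them.

(c) Apply (b) to $(n,\ldots,n,\delta,0,\ldots,0)$ with $\ell$ entries equal to $n$; note that $\ell<t$ because $d\le tn$. The result is
\[
 (t-\ell)(q^n-1)\le q^n-q^{n-\delta}+(q-1)(q^m+1).
\]
Since $q^{n-\delta}\ge q$, the right-hand side is at most $(q^n-1)+q^m(q-1)$. Dividing by $q^n-1$ gives both inequalities.
\end{proof}

The next proof uses a code of distance $N$, built as in~\cite[Construction~7.3(a)]{BGR}.

\begin{proof}[Proof of Proposition~\ref{P-Conv}]
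Identify the rows of block $i$ with elements of $\F_{q^{m_i}}$. Choose $\F_q$-linearly independent elements $\beta_{i,1},\ldots,\beta_{i,n_i}$ of this field and a linear injection $\iota_i:\F_q^{m_t}\to\F_{q^{m_i}}$. Map $x\in\F_q^{m_t}$ to the tuple whose $i$-th block has rows $\beta_{i,1}\iota_i(x),\ldots,\beta_{i,n_i}\iota_i(x)$. For $x\ne0$ every block has full row rank. The image $C$ thus has distance $N$ and dimension $m_t=w_N$, so it is MSRD.

The dual has codimension $m_t<m_1$. It therefore contains a non-zero element of the $m_1$-dimensional space of tuples that vanish outside row~$1$. Hence $C^\perp$ has distance $1$ and differs from $\Pi$, so it is not MSRD.
\end{proof}

Thus duality preserves the class of linear MSRD codes in $\Pi$ if and only if $m_1=\cdots=m_t$. This is a property of the ambient space, and an individual code may behave better.

\begin{example}
In $\F_q^{1\times2}\oplus\F_q\oplus\F_q$, the codes $\{((a,b),a,b)\mid a,b\in\F_q\}$ and $\{((a,b),-a,-b)\mid a,b\in\F_q\}$ are dual to each other. Both have distance $2$ and dimension $2=w_2+w_3$, so both are MSRD.
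\end{example}

\subsection{Comparison with Earlier Proofs}\label{sub:compar}

In~\cite{BGR}, duality rests on a distance criterion in terms of shortenings (Prop.~2.7) and on an identity between the shortenings of $C$ and $C^\perp$ (Prop.~5.3). The bound on $t$ has a second chain of prerequisites: the volume of a sphere (Lemma~3.5), the Sphere-Packing Bound (Thm.~3.6) and its punctured version (Thm.~3.7). Here~\eqref{e-Key} replaces both chains, and neither half of the theorem depends on the other. The proof also dispenses with the generalized weights and anticode theory of~\cite{CM} and with the $\F_{q^m}$-linear geometry of~\cite{AZ}.

The ingredients have precedents. Formula~\eqref{e-Key} is the simplest case of the linear algebra behind~\cite[Prop.~5.3]{BGR}. The complementarity of optimal codes and optimal anticodes was used for duality in the rank metric by Ravagnani~\cite[Sec.~5]{Rav}, and it reappears for the sum-rank metric in~\cite{CM}. The spaces $S(\bV)$ form a partial spread, and counting its members is the classical way to bound the size of an arc; see~\cite{BGL} for additive MDS codes and~\cite{AZ} for $\F_{q^m}$-linear MSRD codes.

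Inequality (b) is not a new bound. It is numerically the radius-one packing inequality for a punctured code, and it is written in this form in~\cite{Fan}. The packing argument also applies to non-linear codes, whereas ours uses the linearity assumed in~\cite[Thm.~6.12]{BGR}. What we contribute is the derivation of the whole theorem from~\eqref{e-Key}.

\begin{remark}
By~\eqref{e-Key}, we have $C+\Pi(\bU)=\Pi$ whenever $|\bU|\ge d-1$. For such $\bU$ it follows that $\dim(C\cap\Pi(\bU))=m(|\bU|-d+1)$. This gives~\cite[Cor.~6.3]{BGR}, from which the support distribution of $C$ is computed there, without passing through Theorem~\ref{T-Main}(a).
\end{remark}

\section{Asymptotic Bounds}\label{S-Asymp}

In this section codes need not be linear, and the number of blocks tends to infinity.

\begin{notation}
Let $(n_i)$ and $(m_i)$ be sequences of positive integers with $n_i\le m_i$ and $(m_i)$ non-increasing. Choose $s$ and $\hat m$ such that $m_i=\hat m$ for all $i>s$. Let $\Pi^{(t)}$ be the space formed by the first $t$ blocks, $N_t$ its number of rows and $D_t$ its dimension. Denote by $A_t(d)$ the largest size of a code in $\Pi^{(t)}$ whose distinct words are at distance at least $d$. For $\eta\in[0,1]$ put
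\[
 \alpha_q(\eta)=\limsup_{t\to\infty}\frac{\log_qA_t(\eta N_t)}{D_t}.
\]
\end{notation}

\begin{theorem}[\textbf{Asymptotic Plotkin Bound}]\label{T-Plotkin}
Let $\theta=1-q^{-\hat m}$. For all $\eta\in[0,1]$ we have
\[
 \alpha_q(\eta)\le\max\{0,\,1-\eta/\theta\}.
\]
\end{theorem}

\begin{proof}
The case $\eta=0$ is clear, so let $\eta>0$ and $t>s$. Put $d=\lceil\eta N_t\rceil$ and $r=\min\{N_t-N_s,\lfloor(d-1)/\theta\rfloor\}$, so that the last $r$ rows have length $\hat m$. Take a code of size $A_t(d)$ whose distinct words are at distance at least $d$, and group its words according to their first $N_t-r$ rows. There are at most $q^{D_t-\hat mr}$ groups. Draw $X$ and $Y$ independently and uniformly from a group of size $M$. By the Cauchy--Schwarz inequality, they agree in any one of the last $r$ rows with probability at least $q^{-\hat m}$. Hence
\[
 \Big(1-\frac1M\Big)d\le\mathbb{E}\big[\srk(X-Y)\big]\le\theta r\le d-1,
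\]
which forces $M\le d$. Consequently $\log_qA_t(d)\le\log_qd+D_t-\hat mr$. Divide by $D_t$ and let $t\to\infty$. Since $d\le N_t$, $D_t/N_t\to\hat m$ and $r/N_t\to\min\{1,\eta/\theta\}$, the claim follows.
\end{proof}

\begin{corollary}\label{C-Total}
Let $\nu\ge1$ and $\theta_\nu=1-1/(\nu q^{\hat m})$. For all $\eta\in[0,1]$ we have
\[
 \alpha_q(\eta)\le\max\{0,\,1-\eta/\theta_\nu\}\le1-\eta.
\]
\end{corollary}

\begin{proof}
This follows from $\theta\le\theta_\nu<1$.
\end{proof}

Taking $\nu=\max_{i>s}n_i$ gives parts (a) and (b) of the Asymptotic Total-Distance Bound~\cite[Thm.~4.7]{BGR}. If $(n_i)$ is eventually constant, taking $\nu$ to be that constant gives part~(c). Theorem~\ref{T-Plotkin} is strictly stronger whenever $\nu>1$ and $0<\eta<\theta_\nu$. The inequality $\alpha_q(\eta)\le1-\eta$ is both the Asymptotic Singleton Bound and the Asymptotic Projective Sphere-Packing Bound~\cite[Thms.~4.5 and~4.8]{BGR}.

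\begin{remark}\label{R-Plotkin}
The averaging in Theorem~\ref{T-Plotkin} is Plotkin's~\cite{Plo}. With $m_1$ in place of $\hat m$, the statement is the asymptotic Induced Plotkin Bound of~\cite[Thm.~4.4]{BGR}. The only addition is that the finitely many longer rows can be held fixed at no asymptotic cost. This makes a separate asymptotic analysis of the total distance unnecessary.
\end{remark}

\section*{Summary}

For a linear MSRD code with a common column number $m$, the space $(C+\Pi(\bU))^\perp$ has dimension $m(d-1-|\bU|)$ whenever $|\bU|\le d-1$. Its vanishing at $|\bU|=d-1$ gives duality, and the two levels below give the bound on the number of blocks. If the column numbers differ, duality already fails for a code of distance $N$. Asymptotically, Plotkin's argument applied to the shortest rows implies the Singleton, Projective Sphere-Packing and Total-Distance Bounds at once.

\end{document}
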